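\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\dL}{\mathtt{L}}
\newcommand{\dR}{\mathtt{R}}
\newcommand{\restr}{{\upharpoonright}}
\newcommand{\up}{{\uparrow}}
\DeclareMathOperator{\tr}{tr}

\title{On the Monadic Theory of\\ Algorithmically Random Infinite Trees}
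\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Staiger, a regular language of infinite words has probability one if and only if it contains every word in which all finite factors occur.
The literal analogue for infinite trees is false.
We prove a replacement: a regular language of infinite trees has probability one if and only if it contains every polynomial-time random tree, and likewise for Schnorr random trees.
This holds although such languages need not be Borel.
We deduce that the monadic second-order theory of a Schnorr random tree is computable from the tree, and that some computable tree with a decidable theory satisfies all almost sure monadic sentences.
\end{abstract}

\section{Introduction}

Knowing that a property holds almost surely does not tell us which objects have it.
For properties of infinite words expressed in monadic second-order logic (MSO), Staiger~\cite{Staiger} found a simple sufficient condition.
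Call a word \emph{rich} if every finite word occurs in it as a factor.
Then a regular language has measure one exactly when it contains all rich words.
In particular, measure and Baire category agree on regular languages, a fact that relates fairness to probabilistic correctness in verification~\cite{VV}.

Over infinite trees MSO is still decidable~\cite{Rabin}, but the sets it defines are far more complicated.
Gogacz et al.~\cite{GMMS} showed that they reach all finite levels of Kolmogorov's hierarchy of $R$-sets, well beyond the analytic sets, and that they are nevertheless measurable.
Their measures were computed for deterministic automata by Chen et al.~\cite{CDK} and for game automata by Michalewski and Mio~\cite{MM}.
Niwi\'nski, Parys, and Skrzypczak~\cite{NPS} then proved that the measure of every regular tree language is an algebraic number that can be computed from an automaton.

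These results do not identify the trees on which the almost sure behaviour takes place.
Michalewski and Mio~\cite{MM} asked whether Staiger's theorem extends to trees, and refuted this by exhibiting a comeagre regular language of measure zero.
So it is not enough that a tree contains all finite patterns, and no other comeagre condition is enough either.
Their example leaves the following question, for which we know neither an explicit statement nor an answer in the literature.

\begin{problem}\label{problem}
Is there an effective notion of randomness under which every random tree belongs to every regular language of measure one? If so, how much randomness is needed?
\end{problem}

The usual notions of algorithmic randomness~\cite{DH} require a tree to avoid null sets of low Borel rank.
Even the higher notions based on co-analytic null sets do not cover regular languages by definition.
Particular facts about branching processes have been proved for Martin-L\"of random trees~\cite{DK,BHS}.
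The effective Lebesgue differentiation theorem of Pathak et al.~\cite{PRS} shows that effectively given conditional probabilities converge at Schnorr random points.
However, their limit depends on a set only up to measure zero, so this does not say whether the point actually belongs to the set.

We answer Problem~\ref{problem} positively, with two of the weakest standard notions.
A tree is read in breadth-first order, and $t\restr n$ denotes its first $n$ levels.

\begin{theorem}\label{thm:main}
Let $L$ be a regular language of infinite trees, and let $t$ be a tree that is polynomial-time random or Schnorr random. Then
\[
\lim_{n\to\infty}\Prob(L\mid t\restr n)=\begin{cases}1&\text{if }t\in L,\\ 0&\text{if }t\notin L.\end{cases}
\]
\end{theorem}

Both kinds of trees form sets of measure one, and both include the Martin-L\"of random trees.
We thus obtain a counterpart of Staiger's theorem.

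\begin{corollary}\label{cor:staiger}
For a regular tree language $L$ the following are equivalent: $L$ has measure one; $L$ contains all polynomial-time random trees; $L$ contains all Schnorr random trees.
\end{corollary}

Theorem~\ref{thm:main} also determines the complexity of the monadic theory of a random tree.
By contrast, the theory of a computable tree can already be $\Pi^1_1$-hard, as MSO expresses well-foundedness.

\begin{theorem}\label{thm:theories}
The MSO theory of a Schnorr random tree is truth-table reducible to the tree.
Moreover, every regular language of positive measure contains a computable tree that has a decidable MSO theory and satisfies all MSO sentences of probability one.
\end{theorem}

The hypothesis on $t$ cannot be lowered to Kurtz randomness, nor to Church stochasticity (Proposition~\ref{prop:weaker}).
On words, either of these implies richness and therefore suffices.

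The main obstacle is that acceptance by a tree automaton is given by nested transfinite iterations, while a random tree passes only countably many tests.
We get around it with an induction principle for monotone semialgebraic maps, which reaches the least fixed point through algebraic points only.

\section{Basic concepts}

\subsection*{Trees and automata}

Fix a finite alphabet $\Sigma$ with at least two letters.
A \emph{tree} is a map $t\colon\{\dL,\dR\}^*\to\Sigma$, and $\Tr$ is the set of all trees.
The root is $\varepsilon$, the \emph{depth} of a node $v$ is $|v|$, and $t.v$ is the subtree rooted at $v$.
A language is \emph{regular} if it is definable in MSO.
Equivalently, and effectively so, it is recognised by a nondeterministic parity automaton~\cite{Rabin,AN}.
We need only the following description of acceptance, where $\mu$ and $\nu$ denote least and greatest fixed points.

\begin{fact}[see \cite{AN}]\label{fact:mu}
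Consider a max-parity automaton with states $Q$ and priorities $\Omega\colon Q\to\{0,\dots,d-1\}$.
Let $\tau(t)$ be the set of states from which it accepts $t$.
In the lattice of maps $\Tr\to 2^Q$ we have
\[
\tau=\sigma_{d-1}z_{d-1}\ldots\sigma_0z_0.\,\Theta(z_0,\dots,z_{d-1}).
\]
Here $\sigma_i$ is $\nu$ for even $i$ and $\mu$ for odd $i$, and $q\in\Theta(z_0,\dots,z_{d-1})(t)$ when some transition $(q,t(\varepsilon),q',q'')$ satisfies $q'\in z_{\Omega(q')}(t.\dL)$ and $q''\in z_{\Omega(q'')}(t.\dR)$.
\end{fact}

\subsection*{Measure and randomness}

We write $\Prob$ for the completed measure under which all labels are independent and uniform, and $\|\cdot\|$ for the $L^1$ norm.
Listing the nodes in breadth-first order turns a tree into an infinite word.
A \emph{prefix} is a finite word $w$, viewed as a labelling of the first $|w|$ nodes, which we call \emph{read}.
The \emph{frontier} of $w$ consists of the unread nodes all of whose proper ancestors are read.
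It has $|w|+1$ nodes, each of depth at most $|w|$.
The part of $w$ lying in the subtree at $v$ is again a prefix, denoted $w.v$.
The prefix $t\restr n$ covers the nodes of depth less than $n$.

For an integrable $f$, let $f[w]$ be its average over the trees extending $w$, and let $\Ex_nf(t)=f[t\restr n]$.
We often use that
\begin{equation}\label{eq:approx}
\|f-\Ex_nf\|\le 2\|f-g\|\qquad\text{whenever $g$ depends only on the first $n$ levels.}
\end{equation}

A \emph{martingale} is a map $M\colon\Sigma^*\to[0,\infty)$ such that $M(w)$ is the average of $M(wa)$ over $a\in\Sigma$.
A tree is \emph{polynomial-time random} if every rational-valued martingale computable in polynomial time is bounded on its prefixes~\cite{Schnorr,Lutz,ATZ}.
A tree is \emph{Schnorr random} if it avoids $\bigcap_kU_k$ for every uniformly effectively open sequence with $\Prob(U_k)\le2^{-k}$ and $\Prob(U_k)$ uniformly computable.
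Such a tree lies in only finitely many members of any computable sequence of clopen sets $V_k$ with $\Prob(V_k)\le 2^{-k}$; see~\cite{DH}.

\subsection*{Real algebraic geometry}

Throughout, \emph{definable} means first-order definable without parameters in the ordered field~$\R$.
A point is definable exactly when it is \emph{algebraic}, that is, when all its coordinates are.
So algebraic parameters may be used freely.
We rely on quantifier elimination and on the following standard facts~\cite{BCR,vdD}.
\begin{itemize}
\item[(S1)] Every non-empty definable set contains an algebraic point. Hence a definable property of all algebraic points holds at all points, and an algebraic point in the image of a definable map has an algebraic preimage.
\item[(S2)] A definable function $g$ of one variable has finitely many discontinuities, all algebraic. If $g\colon(0,1]\to\R$ is bounded, it has a limit at $0$. If it is positive, then $g(s)\ge s^C$ near $0$ for some $C>0$. If it tends to $0$, then $|g(s)|\le s^c$ near $0$ for some $c>0$.
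\item[(S3)] Every definable family of non-empty sets has a definable choice function.
\end{itemize}

\section{Outline of the approach}

Write $\Delta z=\Theta(z,\dots,z)$.
The map $\tau$ of Fact~\ref{fact:mu} satisfies $\Delta\tau=\tau$, so its value at a node is determined by the letter there and by its values at the children.
We show that a measurable solution of such an equation with an algebraic distribution has a \emph{canonical} version, defined at every random tree as a limit of conditional probabilities.
Theorem~\ref{thm:main} says that $\tau$ coincides with its own canonical version.

It is tempting to prove this along the transfinite iterations that define $\tau$.
The trouble comes at limit stages.
A limit of algebraic distributions has no evident reason to be algebraic, or even computable, and the equation $\Delta z=z$ can have a continuum of measurable solutions.
For example, if the letters act as $\wedge$ and $\vee$ on $\{0,1\}$, then every distribution belongs to a solution (see Section~\ref{sec:solutions}).
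We therefore replace the iteration by another route to the same fixed point, on which every limit is taken along a definable curve.
Such limits are algebraic and are approached at a polynomial rate, so a polynomial-time martingale can keep track of them.

We use two techniques of Niwi\'nski, Parys, and Skrzypczak~\cite{NPS}.
The approximations of an outer fixed point are closed under $\Delta$ before being passed to the inner ones, and the distribution of such a closure is defined over $\R$ as a least fixed point above a given distribution.
The description of solutions in Lemma~\ref{lem:endogeny} is the bivariate uniqueness criterion of Aldous and Bandyopadhyay~\cite{AB}; see also~\cite{MSS,JPS}.

\subsection*{Overview of the proof}

Section~\ref{sec:tests} isolates a class of tests passed by both kinds of random trees.
Section~\ref{sec:solutions} studies solutions up to measure zero, and Section~\ref{sec:canonical} constructs their canonical versions.
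The induction principle is proved in Section~\ref{sec:induction} and applied in Section~\ref{sec:nested}, which completes the proof of Theorem~\ref{thm:main}.
Theorem~\ref{thm:theories} is proved in Section~\ref{sec:theories}, and Section~\ref{sec:weaker} contains the counterexamples.

\section{Tests}\label{sec:tests}

\begin{definition}
An integrable function $f\ge0$ on $\Tr$ is \emph{effective} if
\begin{enumerate}
\item[(i)] from $w$ and $m$ one can compute a rational within $1/m$ of $f[w]$, and
\item[(ii)] from $m$ one can compute $n$ such that $\|f-\Ex_nf\|\le1/m$.
\end{enumerate}
It is a \emph{test} if moreover the computation in (i) takes time polynomial in $|w|+m$.
We denote by $\CR$ the set of trees $t$ such that $\sup_n\Ex_nf(t)<\infty$ for every test $f$.
\end{definition}

The first part of the next lemma is known (compare~\cite{PRS}); we include the short argument.

\begin{lemma}\label{lem:random}
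If $f$ is effective and $t$ is Schnorr random, then $\sup_n\Ex_nf(t)<\infty$.
The set $\CR$ contains all Schnorr random trees and all polynomial-time random trees.
It has measure one and is closed under taking subtrees.
\end{lemma}

\begin{proof}
By (ii) and \eqref{eq:approx}, there is a computable increasing sequence $n_k$ with $\|f-\Ex_{n_k}f\|\le4^{-k}$.
Let $D_k$ be the maximum of $|\Ex_nf-\Ex_{n_k}f|$ over $n_k\le n\le n_{k+1}$.
Doob's inequality gives $\Prob(D_k\ge2^{-k})\le2^{-k}$.
By (i) we can compute a clopen set $V_k$ between $\{D_k\ge2^{1-k}\}$ and $\{D_k\ge2^{-k}\}$.
A Schnorr random tree lies in finitely many $V_k$, so $\sum_kD_k(t)<\infty$.
This proves the first assertion, and also that $\CR$ has measure one.

Now let $f$ be a test. Compute in polynomial time a rational $g(w)$ within $\frac1{(|w|+1)(|w|+2)}$ of $f[w]$, and put
\[
M(\varepsilon)=g(\varepsilon)+2,\qquad M(wa)=M(w)+g(wa)-\frac1{|\Sigma|}\sum_{b\in\Sigma}g(wb).
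\]
Summing the errors gives $|M(w)-2-f[w]|\le 2$.
So $M$ is a polynomial-time martingale with $M(w)\ge f[w]$, and polynomial-time random trees belong to $\CR$.

Finally, if $f$ is a test then so is $t\mapsto f(t.v)$, whose average over the extensions of $w$ is $f[w.v]$.
Thus $\CR$ is closed under subtrees.
\end{proof}

All our tests come from the following construction.

\begin{lemma}\label{lem:sum}
Let $g_1,g_2,\ldots\colon\Tr\to[0,1]$ be measurable, and suppose that
\begin{itemize}
\item[(G1)] $g_j[w]$ can be computed within $1/m$ in time polynomial in $|w|+j+m$;
\item[(G2)] $g_j[w]\le C(|w|+1)^Cj^{-c}$ for some constants $C,c>0$;
\item[(G3)] from $j$ and $m$ one can compute $n$ such that $\|g_j-\Ex_ng_j\|\le1/m$.
\end{itemize}
Then $f=\sum_{i\ge1}g_{i^D}$ is a test for every integer $D\ge2/c$.
\end{lemma}

\begin{proof}
The terms with $i>I$ contribute at most $C(|w|+1)^C/I$ to $f[w]$.
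So polynomially many terms, each computed by (G1), give $f[w]$ within $1/m$.
For empty $w$ the same estimate bounds the norm of the tail, and condition (ii) follows from (G3) and \eqref{eq:approx}.
\end{proof}

\section{Solutions and their distributions}\label{sec:solutions}

An \emph{algebra} is a finite non-empty set $A$ with operations $\delta_a\colon A\times A\to A$ for $a\in\Sigma$.
Products and homomorphisms are defined as usual.
For a map $x$ from trees to $A$ put
\[
(\Delta x)(t)=\delta_{t(\varepsilon)}\big(x(t.\dL),x(t.\dR)\big).
\]
For a distribution $\alpha$ on $A$, let $\Delta\alpha$ be the distribution of $\delta_a(X,X')$, where $a,X,X'$ are independent, $a$ is uniform, and $X,X'$ have distribution $\alpha$.
This is a polynomial map with rational coefficients.
If $x$ has distribution $\alpha$, then $\Delta x$ has distribution $\Delta\alpha$.
We call $\alpha$ \emph{fixed} if $\Delta\alpha=\alpha$.

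A \emph{solution} is a measurable $x\colon\Tr\to A$ with $\Delta x=x$ almost everywhere.
Let $\CE(A)$ be the set of distributions of solutions.

Given $\beta$ and a prefix $w$, place independent values with distribution $\beta$ on the frontier, and evaluate upwards using the letters of $w$.
Let $b^\beta[w]$ be the distribution obtained at the root, and write $b_n^\beta(t)=b^\beta[t\restr n]$.
Then
\begin{equation}\label{eq:belief}
b^\beta_{n+1}(t)\text{ is the image of }b_n^\beta(t.\dL)\otimes b_n^\beta(t.\dR)\text{ under }\delta_{t(\varepsilon)}.
\end{equation}
If $\beta$ is fixed, then $(b_n^\beta)_n$ is a bounded martingale, in the probabilistic sense, with mean $\beta$.

If $x$ is a solution with distribution $\beta$, then $b^\beta[w]$ is the conditional distribution of $x$ given $w$.
By L\'evy's theorem, $b_n^\beta$ tends almost surely to the point mass at $x$.
So $\beta$ determines the solution up to measure zero, and we denote it by $x_\beta$.

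In the algebra $A\times A$, viewing distributions as matrices, put
\[
G_n=\Delta^n(\beta\otimes\beta)=\Ex\big(b_n^\beta\otimes b_n^\beta\big),\qquad e_n(\beta)=1-\tr G_n .
\]
For $\beta\in\CE(A)$ we have $e_n(\beta)\to0$.
Let $a_n^\beta(t)$ be a most likely value under $b_n^\beta(t)$, with ties broken in a fixed way.
Every probability vector $b$ satisfies $\sum_rb(r)^2\le\max_rb(r)$, so
\begin{equation}\label{eq:guess}
\Prob\big(x_\beta\ne a_n^\beta\big)\le e_n(\beta).
\end{equation}

\begin{lemma}\label{lem:endogeny}
For $\beta\in\CE(A)$ and $\beta'\in\CE(A')$, the distribution of $(x_\beta,x_{\beta'})$ is the only fixed distribution on $A\times A'$ with marginals $\beta,\beta'$.
A fixed $\beta$ belongs to $\CE(A)$ if and only if every fixed distribution on $A\times A$ with both marginals $\beta$ is concentrated on the diagonal.
In particular, $\CE(A)$ is definable.
\end{lemma}

\begin{proof}
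Let $\kappa$ be fixed with marginals $\beta,\beta'$.
The marginals of $b_n^\kappa$ are $b_n^\beta$ and $b_n^{\beta'}$, so $b_n^\kappa$ tends almost surely to the point mass at $(x_\beta,x_{\beta'})$.
Since $\Ex b_n^\kappa=\kappa$, the first assertion follows, and with it one half of the second.

Conversely, let $\beta$ be fixed and let $b_\infty=\lim_n b_n^\beta$.
Then $\lim_nG_n=\Ex(b_\infty\otimes b_\infty)$ is fixed, with both marginals $\beta$.
If it is concentrated on the diagonal, then $b_\infty(t)$ is almost surely a point mass at some $x(t)$.
By \eqref{eq:belief}, $x$ is a solution, and its distribution is $\Ex b_\infty=\beta$.
\end{proof}

For instance, when two letters act as $\wedge$ and $\vee$ on $\{0,1\}$, a model studied in~\cite{PW}, every $\beta$ is fixed and $e_{n+1}=e_n-e_n^2/2$.
Hence every $\beta$ lies in $\CE(A)$.

\subsection{Ordered algebras}

An algebra is \emph{ordered} if it carries a partial order for which all $\delta_a$ are monotone.
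We then identify a distribution $\alpha$ with the vector $(\alpha(U))_U\in[0,1]^N$, where $U$ ranges over the $N$ upward-closed subsets of $A$.
This identification is linear and injective.
The coordinatewise order on these vectors is the usual stochastic order, and both $\alpha\mapsto\Delta\alpha$ and $\alpha\mapsto b^\alpha[w]$ are monotone for it.
The symbol $\sup$ always refers to the coordinatewise supremum in $[0,1]^N$, which need not be a distribution.

If $\alpha\le\Delta\alpha$, then the sequence $\Delta^n\alpha$ increases.
By continuity and monotonicity of $\Delta$, its limit is the least fixed distribution above $\alpha$.
We denote it by $\alpha\up$, and note that $\alpha\mapsto\alpha\up$ is definable.

\begin{lemma}\label{lem:order}
Let $A$ be ordered. For $\beta,\beta'\in\CE(A)$ we have $\beta\le\beta'$ if and only if $x_\beta\le x_{\beta'}$ almost surely.
If $Y\subseteq\CE(A)$ is non-empty and directed, then $\sup Y$ belongs to $\CE(A)$ and is a limit of elements of $Y$.
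\end{lemma}

\begin{proof}
If $\beta\le\beta'$ then $b_n^\beta\le b_n^{\beta'}$, and we pass to the limit. The converse is clear.
A directed $Y$ contains an increasing sequence converging to $\sup Y$.
The corresponding solutions increase almost surely, so they are eventually constant at almost every tree.
Their limit is a solution with distribution $\sup Y$.
\end{proof}

\subsection{Rates of convergence}

\begin{lemma}\label{lem:rates}
If $\beta\in\CE(A)$ is algebraic, then $e_n(\beta)=O(n^{-c})$ for some $c>0$.
If $A$ is ordered and $\alpha\le\Delta\alpha$ is algebraic, then $\sum_U\big(\alpha\up(U)-\Delta^n\alpha(U)\big)=O(n^{-c})$ for some $c>0$.
\end{lemma}

\begin{proof}
Both statements follow from an argument of \L{}ojasiewicz type.
Suppose that an orbit $(\Delta^np_0)_n$ stays in a compact definable set $K$.
Let $h$ be a continuous definable function such that for all $p\in K$ we have $h(p)\ge0$ and $h(\Delta p)\le h(p)$, the latter strictly if $h(p)>0$.
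Unless $h$ vanishes on $K$, the function
\[
s\longmapsto\min\{h(p)-h(\Delta p)\mid p\in K,\ h(p)\ge s\}
\]
is defined and positive for small $s>0$.
By (S2) it is at least $s^C$ there.
Thus $h(\Delta^np_0)\ge s$ implies $ns^C\le h(p_0)$, and so $h(\Delta^np_0)=O(n^{-1/C})$.

For the first statement, let $K$ consist of the symmetric distributions $G$ on $A\times A$ with marginals $\beta$ such that $\Delta G-G$ is positive semidefinite, and let $h(G)=1-\tr G$.
The orbit $(G_n)_n$ lies in $K$, because the martingale property gives
\[
G_{n+1}-G_n=\Ex\big((b^\beta_{n+1}-b^\beta_n)\otimes(b^\beta_{n+1}-b^\beta_n)\big).
\]
On $K$ we have $h(G)-h(\Delta G)=\tr(\Delta G-G)\ge0$.
Equality forces $\Delta G=G$, and then $h(G)=0$ by Lemma~\ref{lem:endogeny}.

For the second statement, let $K$ consist of the distributions $p$ with $\alpha\le p\le\alpha\up$ and $p\le\Delta p$, and let $h(p)=\sum_U(\alpha\up(U)-p(U))$.
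If $p\in K$ and $h(\Delta p)=h(p)$, then $p$ is fixed, so $p=\alpha\up$.
\end{proof}

\section{Canonical labellings}\label{sec:canonical}

We now pass from statements that hold almost everywhere to statements about every tree in~$\CR$.
A \emph{labelling} is a map defined on $\CR$.
Since $\CR$ is closed under subtrees, $\Delta$ acts on labellings with values in an algebra.
Such a labelling $x$ is \emph{consistent} if $\Delta x=x$ on all of $\CR$.

Two remarks take care of numerical precision.
First, the value at $1/j$ of a fixed definable curve of distributions can be found to $k$ bits in time polynomial in $j+k$.
One uses bisection: after quantifier elimination, each comparison amounts to evaluating fixed integer polynomials at a rational point.
This covers algebraic constants too.
Second, when a distribution at a node is computed from those at its children, the $\ell^1$ errors at most add up.
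So a computation with polynomially many such steps, or applications of $\Delta$, can be carried out with polynomially many bits.

\begin{lemma}\label{lem:compare}
Let $A,A'$ be algebras, let $\gamma\in\CE(A')$ be algebraic, and let $k$ assign to each element of $A'$ an algebraic distribution on $A\times A$.
Given $t$ and $j$, draw a pair from $k(x_\gamma(t.v))$ at each node $v$ of depth $j$, independently, and evaluate upwards in $A\times A$.
Let $g_j(t)$ be the probability that the two components at the root differ.
If $\Ex g_j=O(j^{-c})$ for some $c>0$, then $\sum_ig_{i^D}$ is a test for some integer $D\ge1$.
\end{lemma}

\begin{proof}
We check the conditions of Lemma~\ref{lem:sum}.
Extend $k$ linearly to distributions, and condition on a prefix $w$.
The pair at a frontier node $v$ of depth less than $j$ has distribution $\Delta^{j-|v|}k(\gamma)$.
The pair at a read or frontier node $v$ of depth $j$ has distribution $k(b^\gamma[w.v])$.
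These nodes meet every branch exactly once, their pairs are independent, and all letters above them are known.
Evaluating upwards gives (G1).

The components differ at the root only if they differ at one of these nodes.
For $j>2|w|$ this yields $g_j[w]\le\sum_v\Ex g_{j-|v|}=O\big((|w|+1)j^{-c}\big)$, the sum being over the frontier.
For $j\le2|w|$ the bound $g_j\le1$ suffices. This is (G2).

Finally, for $n\ge j$ replace each $x_\gamma(t.v)$ by $a^\gamma_{n-j}(t.v)$ in the definition of $g_j$.
By \eqref{eq:guess} and \eqref{eq:approx} we get $\|g_j-\Ex_ng_j\|\le2^{j+1}e_{n-j}(\gamma)$.
This bound is computable and tends to $0$ with $n$, which gives (G3).
\end{proof}

\begin{proposition}\label{prop:converge}
Let $\beta\in\CE(A)$ be algebraic. For every $t\in\CR$, the sequence $b_n^\beta(t)$ converges to a point mass.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:compare} with $\gamma=\beta$, letting $k(r)$ be the product of the point mass at $r$ with $\beta$.
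Then $\Ex g_j=e_j(\beta)$, which decays polynomially by Lemma~\ref{lem:rates}.
Write $b_n=b_n^\beta(t)$.
For $n\ge j$ we have $\Ex_ng_j(t)=1-\langle b_j,b_n\rangle$, with the standard inner product.
As $t\in\CR$, the sums
\[
\sum_{i\,:\,i^D\le n}\big(1-\langle b_{i^D},b_n\rangle\big)
\]
are bounded independently of $n$.
Hence every limit point $b$ of $(b_n)_n$ satisfies $\langle b_{i^D},b\rangle\to1$ as $i\to\infty$.
This forces $b$ to be a point mass, and $b_{i^D}\to b$.
In particular the limit point is unique.
\end{proof}

From now on, for algebraic $\beta\in\CE(A)$ and $t\in\CR$, the symbol $x_\beta(t)$ denotes the location of this point mass.
This selects one version of the solution.
We call the labellings $x_\beta$ obtained in this way \emph{canonical}.

\begin{lemma}\label{lem:coherent}
Canonical labellings are consistent.
Homomorphic images and finite tuples of canonical labellings are canonical.
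If a relation between the values $x_1(t),\dots,x_k(t)$ of canonical labellings holds for almost all $t$, then it holds for all $t\in\CR$.
\end{lemma}

\begin{proof}
Consistency follows by taking limits in \eqref{eq:belief}.
A homomorphism that maps $\beta$ to $\beta'$ maps $b_n^\beta(t)$ to $b_n^{\beta'}(t)$, and hence $x_\beta(t)$ to $x_{\beta'}(t)$.
By Lemma~\ref{lem:endogeny}, the joint distribution $\kappa$ of two canonical labellings is definable, and so algebraic.
Applying the two projections shows that $x_\kappa$ is their pair.
Longer tuples follow by induction.

For the last assertion, let $\kappa$ be the distribution of the tuple.
Since $\kappa$ is fixed, its support is closed under all $\delta_a$.
Thus every $b_n^\kappa(t)$ is concentrated on that support, and $x_\kappa(t)$ belongs to it.
\end{proof}

\subsection{Taking limits}

In this subsection $A$ is an ordered algebra.
If a labelling $y$ satisfies $y\le\Delta y$, then $\Delta^jy$ increases with $j$ and is eventually constant at each tree.
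Its limit, denoted $y\up$, is the least consistent labelling above $y$.

\begin{lemma}\label{lem:closure}
Let $y=h\circ x$, where $x$ is a canonical labelling in some algebra $A'$ and $h\colon A'\to A$ is any map.
Suppose that $y\le\Delta y$, and let $\alpha$ be the distribution of $y$.
Then $y\up$ is the canonical labelling $x_{\alpha\up}$.
\end{lemma}

\begin{proof}
The labelling $y\up$ is a solution with the algebraic distribution $\beta=\alpha\up$, so $y\up=x_\beta$ almost surely.
By Lemma~\ref{lem:coherent} we have $y\le x_\beta$ on all of $\CR$, and hence $\Delta^jy\le y\up\le x_\beta$ there.

Let $g_j$ be the indicator of $\Delta^jy\ne x_\beta$.
It has the form considered in Lemma~\ref{lem:compare}, for the canonical pair $(x,x_\beta)$ and for $k(r',r)$ the point mass at $(h(r'),r)$.
Since $\Delta^jy\le x_\beta$,
\[
\Ex g_j\le\sum_U\big(\beta(U)-\Delta^j\alpha(U)\big),
\]
which decays polynomially by Lemma~\ref{lem:rates}.
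So some $f=\sum_ig_{i^D}$ is a test.

Let $t\in\CR$.
Proposition~\ref{prop:converge}, applied to the pair $(x,x_\beta)$ at the subtrees of depth $j$, shows that $\Ex_ng_j(t)\to g_j(t)$.
If $y\up(t)\ne x_\beta(t)$, then $g_j(t)=1$ for all $j$.
In that case $\Ex_nf(t)\to\infty$, contradicting $t\in\CR$.
\end{proof}

\begin{lemma}\label{lem:curve}
Let $\beta\in\CE(A)$ be algebraic, and let $s\mapsto\beta_s$ be a definable map $(0,1]\to\CE(A)$ with $\beta\le\lim_{s\to0}\beta_s$.
Then for every $t\in\CR$ there is an integer $j\ge1$ such that $x_\beta(t)\le x_{\beta_{1/j}}(t)$.
\end{lemma}

\begin{proof}
Let $\kappa_s$ be the distribution of $(x_\beta,x_{\beta_s})$, which depends definably on $s$ by Lemma~\ref{lem:endogeny}.
Let $Z=\{(r,r')\in A\times A\mid r\not\le r'\}$.

We first show that $\kappa_s(Z)\to0$.
Fix $n$ and put $\alpha=\lim_{s\to0}\beta_s$.
Then $b_n^{\beta_s}\to b_n^\alpha\ge b_n^\beta$.
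Evaluating these distributions on the upward-closed set $\{r\mid r\ge a_n^\beta\}$ and taking expectations gives
\[
\limsup_{s\to0}\Prob\big(x_{\beta_s}\not\ge a_n^\beta\big)\le\Prob\big(x_\beta\not\ge a_n^\beta\big)\le e_n(\beta).
\]
Together with \eqref{eq:guess}, this yields $\limsup_{s\to0}\kappa_s(Z)\le2e_n(\beta)$ for every $n$.
So $\kappa_s(Z)\to0$, and by (S2) we have $\kappa_{1/j}(Z)=O(j^{-c})$ for some $c>0$.

Let $g_j$ be the indicator of $x_{\kappa_{1/j}}\in Z$.
Then $g_j[w]=b^{\kappa_{1/j}}[w](Z)$, which gives (G1).
The operations are monotone, so the pair at the root lies in $Z$ only if some pair on the frontier does.
Hence $g_j[w]\le(|w|+1)\kappa_{1/j}(Z)$, which gives (G2).
Also $\|g_j-\Ex_ng_j\|\le2e_n(\kappa_{1/j})$, a bound computable from $j$ and $n$ that tends to $0$ with $n$.
This gives (G3).

Thus some $f=\sum_ig_{i^D}$ is a test.
If the conclusion failed at $t\in\CR$, then $\Ex_ng_j(t)\to1$ for every $j$, by Proposition~\ref{prop:converge} and Lemma~\ref{lem:coherent}.
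Again $\Ex_nf(t)$ would be unbounded.
\end{proof}

\section{Induction over algebraic points}\label{sec:induction}

This section does not involve trees.
A set $\CI$ of algebraic points of $[0,1]^N$ is an \emph{ideal} if it is non-empty, is closed under binary coordinatewise maxima $\vee$, and contains every algebraic point of the cube that lies below one of its members.

\begin{proposition}\label{prop:induction}
Let $F\colon[0,1]^N\to[0,1]^N$ be monotone and definable, and let $\CI$ be an ideal.
Suppose that $\sup F(W)\in\CI$ for every non-empty definable $W\subseteq[0,1]^N$ whose algebraic points all belong to $\CI$.
Then the least fixed point of $F$ belongs to $\CI$.
\end{proposition}

Note that $F$ may be discontinuous and $\CI$ need not be definable.
We solve the fixed-point equation one coordinate at a time, as in Beki\'c's principle (see~\cite{AN}).
In a single coordinate the process cannot get stuck at a transcendental number, because a definable function is continuous there.

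\begin{proof}
For $0\le k\le N$, let $T_k(p)$ be the least $q\ge p$ such that $F_i(q)\le q_i$ for all $i\le k$.
It exists because these conditions hold at the top of the cube and are preserved by infima.
It agrees with $p$ in the coordinates above $k$, since lowering those coordinates preserves the conditions.
The map $T_k$ is definable, $T_0$ is the identity, and $T_N(0)$ is the least fixed point of $F$.
As $0\in\CI$, it suffices to prove $T_k(\CI)\subseteq\CI$ by induction on $k$.

Let $k\ge1$ and $p\in\CI$, and put $q=T_k(p)$.
Write $\mathbf u$ for the $k$-th unit vector.
For $s\in[p_k,q_k]$ define
\[
c(s)=T_{k-1}(p\vee s\mathbf u),\qquad g(s)=F_k(c(s)).
\]
Both maps are definable.
We have $c(s)_k=s$ and $c(s)\le q$, so $g(s)\le F_k(q)\le q_k$.
If $g(s)\le s$, then $c(s)$ satisfies all the conditions defining $q$, and therefore $c(s)=q$.
It follows that
\begin{equation}\label{eq:progress}
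c(q_k)=q,\qquad\text{and}\qquad s<g(s)\le q_k\quad\text{for }p_k\le s<q_k.
\end{equation}

Let $J$ be the set of algebraic $s\in[p_k,q_k]$ with $s\mathbf u\in\CI$.
It contains $p_k$ and is an initial segment of the algebraic points of this interval.
If $s\in J$, then $c(s)\in\CI$ by the induction hypothesis.
The assumption applied to $W=\{c(s)\}$ then gives $g(s)\in J$.
Let $r=\sup J$.

Suppose that $r$ is transcendental.
Then $p_k<r<q_k$, and $g$ is continuous at $r$ by (S2).
Since $g(r)>r$, some $s\in J$ has $g(s)>r$, contradicting $g(s)\in J$.
So $r$ is algebraic.

Next, $r\in J$. This is clear if $r=p_k$.
Otherwise $W=c([p_k,r))$ is a non-empty definable set, and by (S1) its algebraic points have the form $c(s)$ with $s\in J$.
Hence $\sup F(W)\in\CI$.
By \eqref{eq:progress} the $k$-th coordinate of this point is at least $r$, so $r\mathbf u\in\CI$.

Now $g(r)\in J$, so $g(r)\le r$.
By \eqref{eq:progress} we get $r=q_k$, and $q=c(r)\in\CI$.
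\end{proof}

\section{Nested fixed points}\label{sec:nested}

To argue by induction on the number of fixed-point operators, we allow a consistent labelling as a parameter.
A \emph{system of depth $d$ over an algebra $B$} consists of a finite lattice $V$, operators $\sigma_0,\dots,\sigma_{d-1}\in\{\mu,\nu\}$, and maps
\[
\theta_a\colon(B\times V^d)\times(B\times V^d)\to V\qquad(a\in\Sigma)
\]
that are monotone in all the arguments from $V$.
For labellings $y\colon\CR\to B$ and $\bar z=(z_0,\dots,z_{d-1})$ with $z_i\colon\CR\to V$, put
\begin{align*}
\Theta(y,\bar z)(t)&=\theta_{t(\varepsilon)}\big((y,\bar z)(t.\dL),\,(y,\bar z)(t.\dR)\big),\\
\Phi(y)&=\sigma_{d-1}z_{d-1}\ldots\sigma_0z_0.\,\Theta(y,\bar z).
\end{align*}
The fixed points are taken in the complete lattice of all maps $\CR\to V$.

The \emph{diagonal algebra} of the system is $A=B\times V$, with operations
\[
\delta_a\big((b,v),(b',v')\big)=\Big(\delta_a(b,b'),\ \theta_a\big((b,v,\dots,v),(b',v',\dots,v')\big)\Big).
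\]
In other words, $\Delta(y,z)=(\Delta y,\Theta(y,z,\dots,z))$.
It becomes an ordered algebra when we let $(b,v)\le(b',v')$ mean that $b=b'$ and $v\le v'$.

\begin{proposition}\label{prop:nested}
For every system over $B$, with diagonal algebra $A$, there is a definable map $\varphi\colon\CE(B)\to\CE(A)$ such that for every algebraic $\gamma\in\CE(B)$,
\[
\big(x_\gamma,\Phi(x_\gamma)\big)=x_{\varphi(\gamma)}\qquad\text{on all of }\CR .
\]
\end{proposition}

We prove this by induction on $d$, for all algebras $B$ at once.
Fix an algebraic $\gamma$, and write $y=x_\gamma$ and $X=(y,\Phi(y))$.
All the definitions over $\R$ below are given by formulae that have $\gamma$ as a free variable and do not otherwise depend on it.
By (S1), it is enough to check at algebraic points that they define maps with the stated ranges.

Let $\CE_\gamma$ be the set of $\beta\in\CE(A)$ with first marginal $\gamma$.
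For algebraic $\beta\in\CE_\gamma$, the first component of $x_\beta$ is $y$, by Lemma~\ref{lem:coherent}.
By Lemma~\ref{lem:closure}, the labelling $(y,\bot)\up$ is canonical, and its distribution $\beta_\bot\in\CE_\gamma$ is definable from $\gamma$.
If $d=0$, then $X=(y,\bot)\up$, and we take $\varphi(\gamma)=\beta_\bot$.

Assume now that $d\ge1$.
We may also assume that $\sigma_{d-1}=\mu$, since reversing the order of $V$ exchanges $\mu$ with $\nu$ and does not affect the statement.

\subsection{Two operations on distributions}

For algebraic $\beta,\beta'\in\CE_\gamma$, the pointwise join $x_\beta\vee x_{\beta'}$ lies below its image under $\Delta$.
By Lemmas~\ref{lem:coherent} and~\ref{lem:closure}, its closure is canonical.
By Lemma~\ref{lem:order}, the distribution of this closure is the least upper bound of $\beta$ and $\beta'$ within $\CE_\gamma$.
Denoting it by $\beta\sqcup\beta'$, we have
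\begin{equation}\label{eq:join}
x_{\beta\sqcup\beta'}=(x_\beta\vee x_{\beta'})\up .
\end{equation}
By (S1), least upper bounds exist for all pairs in $\CE_\gamma$, and $\sqcup$ is a definable operation.

The second operation accounts for the inner fixed points.
Treating $z_{d-1}$ as part of the parameter gives a system of depth $d-1$ over $A$, namely
\[
\Phi'(y,z)=\sigma_{d-2}z_{d-2}\ldots\sigma_0z_0.\,\Theta(y,z_0,\dots,z_{d-2},z).
\]
The map $\Phi'$ is monotone in $z$, and $\Phi(y)=\mu z.\,\Phi'(y,z)$.
Unfolding the fixed points, we see that $u=\Phi'(y,z)$ satisfies $u=\Theta(y,u,\dots,u,z)$.
In particular $X$ is consistent.

Let $x=(y,z)$ be consistent and let $u=\Phi'(y,z)$.
Then $\Theta(y,z\vee u,\dots,z\vee u)$ is above both $\Theta(y,z,\dots,z)=z$ and $\Theta(y,u,\dots,u,z)=u$.
So we may define
\[
\Psi(x)=\big(y,\,z\vee\Phi'(y,z)\big)\up .
\]
Clearly $x\le\Psi(x)$. Moreover,
\begin{equation}\label{eq:psi}
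x\le X\ \Longrightarrow\ \Psi(x)\le X,\qquad\qquad\Psi(x)=x\ \Longrightarrow\ X\le x.
\end{equation}
The first implication holds because $\Phi'$ is monotone and $X$ is consistent.
For the second, $\Psi(x)=x$ gives $\Phi'(y,z)\le z$, and the Knaster--Tarski theorem applies.

For algebraic $\beta\in\CE_\gamma$, the induction hypothesis says that $(x_\beta,\Phi'(x_\beta))$ is canonical, with a distribution definable from $\beta$.
Apply Lemma~\ref{lem:closure} with the map $(b,v,v')\mapsto(b,v\vee v')$.
We obtain a definable map $\psi\colon\CE_\gamma\to\CE_\gamma$ such that
\begin{equation}\label{eq:commute}
\Psi(x_\beta)=x_{\psi(\beta)}\qquad\text{for algebraic }\beta\in\CE_\gamma .
\end{equation}
By (S1), $\beta\le\psi(\beta)$ holds throughout $\CE_\gamma$.

\subsection{The upper bound}

Recall that distributions on $A$ are points of $[0,1]^N$.
For an arbitrary point $p$ of this cube, let
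\[
Y(p)=\{\beta_\bot\}\cup\big\{\psi(\beta\sqcup\beta')\;\big|\;\beta,\beta'\in\CE_\gamma,\ \beta\le p,\ \beta'\le p\big\},\qquad F(p)=\sup Y(p).
\]
The map $F$ is monotone and definable.
Let $p^*$ be its least fixed point.
It is definable from $\gamma$, and we put $\varphi(\gamma)=p^*$.

\begin{claim}\label{cl:upper}
We have $p^*\in\CE_\gamma$ and $X\le x_{p^*}$.
\end{claim}

\begin{proof}
The set $\{\beta\in\CE_\gamma\mid\beta\le p^*\}$ contains $Y(p^*)$, so its supremum is $p^*$.
It is directed, because together with $\beta,\beta'$ it contains $\psi(\beta\sqcup\beta')$.
Lemma~\ref{lem:order} gives $p^*\in\CE_\gamma$.
Then $\psi(p^*)\in Y(p^*)$, so $\psi(p^*)=p^*$.
As $p^*$ is algebraic, \eqref{eq:commute} and \eqref{eq:psi} yield $X\le x_{p^*}$.
\end{proof}

\subsection{The lower bound}

Call an algebraic $\beta\in\CE_\gamma$ \emph{sound} if $x_\beta\le X$ on all of $\CR$.
The distribution $\beta_\bot$ is sound.
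By \eqref{eq:join}, \eqref{eq:psi}, and \eqref{eq:commute}, the operations $\sqcup$ and $\psi$ preserve soundness.
Call a set $Y\subseteq\CE_\gamma$ \emph{sound} if it is non-empty and definable and all its algebraic points are sound.

\begin{claim}\label{cl:sound}
If $Y$ is sound and $\beta\in\CE_\gamma$ is algebraic with $\beta\le\sup Y$, then $\beta$ is sound.
\end{claim}

\begin{proof}
By (S3), for each coordinate $U$ there is a definable map $s\mapsto\beta^U_s$ from $(0,1]$ to $Y$ with $\beta_s^U(U)\ge(\sup Y)_U-s$.
Let $\beta_s$ be the $\sqcup$-join of these $N$ distributions.
This is a definable curve in $\CE_\gamma$, and $\beta_s$ is sound for rational $s$.
Its limit at $0$ exists by (S2) and is at least $\sup Y$, hence at least $\beta$.
By Lemma~\ref{lem:curve}, for each $t\in\CR$ there is $j$ with $x_\beta(t)\le x_{\beta_{1/j}}(t)\le X(t)$.
\end{proof}

Let $\CI$ be the set of algebraic $p\in[0,1]^N$ such that $p\le\sup Y$ for some sound set $Y$.
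It is an ideal, since $\{\beta_\bot\}$ is sound and the union of two sound sets is sound.

We check the assumption of Proposition~\ref{prop:induction}.
Let $W$ be non-empty and definable, with all its algebraic points in $\CI$.
Put $Y=\bigcup_{p\in W}Y(p)$, a definable set with $\sup Y=\sup F(W)$.
By (S1), an algebraic point of $Y$ other than $\beta_\bot$ has the form $\psi(\beta\sqcup\beta')$, where $\beta,\beta'\le p\in W$ and all of $\beta,\beta',p$ are algebraic.
Then $p\in\CI$, so $\beta$ and $\beta'$ are sound by Claim~\ref{cl:sound}, and so is $\psi(\beta\sqcup\beta')$.
Thus $Y$ is sound, and $\sup F(W)\in\CI$.

Proposition~\ref{prop:induction} now gives $p^*\in\CI$.
By Claim~\ref{cl:sound}, $p^*$ is sound, that is, $x_{p^*}\le X$.
Together with Claim~\ref{cl:upper}, this proves Proposition~\ref{prop:nested}.\qed

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a parity automaton for $L$ with initial state $q_0$, and let $\tau$ be as in Fact~\ref{fact:mu}.
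Restricting maps from $\Tr$ to $\CR$ preserves arbitrary suprema and infima.
It also commutes with $\Theta$, because $\CR$ is closed under subtrees.
By induction on the nesting and on the transfinite approximations, it commutes with all the fixed-point operators in Fact~\ref{fact:mu}.

So the restriction of $\tau$ to $\CR$ is the value of a system over the one-element algebra, with $V=2^Q$.
By Proposition~\ref{prop:nested} it equals $x_\beta$ for an algebraic $\beta$.
Let $I=\{S\subseteq Q\mid q_0\in S\}$, so that $L=\tau^{-1}(I)$.
Since $\CR$ has measure one,
\begin{equation}\label{eq:conditional}
\Prob(L\mid w)=b^\beta[w](I)\qquad\text{for every prefix }w.
\end{equation}
The tree $t$ lies in $\CR$ by Lemma~\ref{lem:random}.
Hence $b_n^\beta(t)$ converges to the point mass at $x_\beta(t)=\tau(t)$, and the theorem follows from \eqref{eq:conditional}.
\end{proof}

\section{Monadic theories}\label{sec:theories}

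In this section we prove Theorem~\ref{thm:theories}.
Let $L_1,L_2,\ldots$ be the languages defined by an effective list of all MSO sentences, and let $\beta_i$ be the distribution associated with $L_i$ in \eqref{eq:conditional}.
The probabilities of the individual values under $\beta_i$ are measures of regular languages.
By the theorem of Niwi\'nski, Parys, and Skrzypczak~\cite{NPS}, they can be computed from $i$ as algebraic numbers.
The same is then true of $\Prob(L_i\mid w)$ and $e_n(\beta_i)$.

\subsection{The theory of a random tree}

Compute $n_i$ with $e_{n_i}(\beta_i)\le2^{-i}$.
Let $K_i$ be the clopen set of trees $t$ for which $a^{\beta_i}_{n_i}(t)$ contains the initial state.
By \eqref{eq:guess}, the symmetric difference $Z_i$ of $L_i$ and $K_i$ has measure at most $2^{-i}$.

The function $f=\sum_i\mathbf 1_{Z_i}$ is effective.
Indeed, its terms are effective uniformly in $i$, by \eqref{eq:conditional} and \eqref{eq:guess}, and the terms with $i>k$ contribute at most $|\Sigma|^{|w|}2^{-k}$ to $f[w]$.

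Let $t$ be Schnorr random. By Lemma~\ref{lem:random}, $\Ex_nf(t)$ is bounded.
Each $Z_i$ is regular, so Theorem~\ref{thm:main} gives $\Ex_n\mathbf 1_{Z_i}(t)\to\mathbf 1_{Z_i}(t)$.
Hence $t$ lies in only finitely many $Z_i$.
For all other $i$, the $i$-th sentence holds in $t$ exactly when $t\in K_i$.
Adding a finite table for the exceptions gives a truth-table reduction.\qed

\subsection{A computable tree with all the almost sure properties}

We extend the usual diagonal construction of a computable polynomial-time random sequence~\cite{ATZ}.
Let $M_1,M_2,\ldots$ be an effective list of the polynomial-time martingales.
Such a list is obtained by clocking all machines, and keeping the capital constant from the first point where the martingale conditions fail.
We may assume that $L_1$ is the given language of positive measure.
By L\'evy's theorem there is a prefix $w$ with $\Prob(L_1\mid w)>7/8$.

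Start with this $w$, with $M=0$, and with $i=1$.
We maintain a finite sum $M$ of computable martingales satisfying $M(w)<1-2^{-i}$.
At step $\ell=1,2,\ldots$ we do the following.
\begin{enumerate}
\item Check whether $\Prob(Z\mid w)<2^{-i-2}$ for $Z$ equal to $L_i$ or to its complement. If so, \emph{exclude} $Z$: add the martingale $2\Prob(Z\mid\cdot\,)$ to $M$, and increase $i$ by one.
\item Add $M_\ell$ to $M$, with a positive rational coefficient small enough to keep the invariant.
\item Extend $w$ by a letter that keeps the invariant.
\end{enumerate}
The first action keeps the invariant because $1-2^{-i}+2^{-i-1}=1-2^{-i-1}$.
A suitable letter exists by the martingale equation.
The coefficient and the letter can be found effectively because the inequality is strict.

The resulting tree $t$ is computable.
Every $M_\ell$ is bounded along it, so it is polynomial-time random.
By Corollary~\ref{cor:staiger} it satisfies all sentences of probability one.
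By Theorem~\ref{thm:main}, each $\Prob(L_i\mid t\restr n)$ tends to $0$ or $1$, so the counter $i$ never stays constant forever.
Once $Z$ is excluded, $\Prob(Z\mid w)<1/2$ for all later prefixes, and Theorem~\ref{thm:main} gives $t\notin Z$.
We can therefore decide whether $t\in L_i$ by running the construction until $L_i$ or its complement is excluded.
The complement of $L_1$ is excluded at the first step, so $t\in L_1$.
This completes the proof of Theorem~\ref{thm:theories}.\qed

\section{Weaker notions of randomness}\label{sec:weaker}

A tree is \emph{Kurtz random} if it belongs to every effectively open set of measure one.
It is \emph{Church stochastic} if, for every decidable set containing infinitely many of its prefixes, the letters that follow those prefixes have uniform limiting frequencies.

\begin{proposition}\label{prop:weaker}
Some regular language of measure zero contains a Kurtz random tree.
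Some closed regular language of measure zero contains a Church stochastic tree.
\end{proposition}

\begin{proof}
The Kurtz random trees form a comeagre set, so they meet the comeagre null language of Michalewski and Mio~\cite{MM}.

For the second statement we use a measure whose biases tend to zero, a classical source of stochastic sequences~\cite{vL}.
Let $\Sigma=\{0,1\}$, and let $L$ be the closed regular set of trees having an infinite branch labelled only by $1$.
For a prefix $w$, let $H(w)$ count the frontier nodes whose proper ancestors are all labelled $1$.
Initially $H=1$.
Reading one of these nodes increases $H$ by one if the label is $1$, and decreases it by one otherwise.
Reading any other node leaves $H$ unchanged.
Every node is eventually read, so $H$ keeps changing as long as it is positive.
By K\"onig's lemma, $t\in L$ exactly when $H$ never vanishes.
Under $\Prob$ the changes of $H$ follow a simple random walk, so $\Prob(L)=0$.

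Define another measure by giving each counted node the label $1$ with probability $(H+1)/(2H)$, and every other node a uniform label.
Now $H$ never vanishes, so the new measure is concentrated on $L$.
Also $1/H$ is a positive supermartingale.
It converges almost surely, which forces $H\to\infty$.
So the conditional probability that the next label is $1$ tends to $1/2$.
Apply the strong law for bounded martingale differences to each of the countably many decidable sets of prefixes.
It shows that almost every tree for the new measure is Church stochastic.
\end{proof}

\section{Conclusions}

A tree on which no polynomial-time gambler succeeds has every monadic property that holds almost surely.
On such a tree, the truth value of any MSO sentence is the limit of its conditional probabilities, however many fixed-point alternations the sentence requires.

Three questions remain.
We do not know whether martingales with smaller resources, such as logarithmic space, suffice for Corollary~\ref{cor:staiger}.
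Nor do we know whether the theory of every polynomial-time random tree is computable from the tree, since our reduction handles all sentences with one function that has no polynomial time bound.
Finally, the computable tree of Theorem~\ref{thm:theories} is obtained by diagonalisation, and it would be interesting to have a natural explicit example.

\end{document}
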